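\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sm}{\mathcal{S}}

\begin{document}
\title{On asymptotically flat ends with half plane cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Li and Sun, conjectured by Petrunin and Tuschmann, that the half plane is not the asymptotic cone of a simply-connected end of an asymptotically flat 4-manifold. The proof constructs a flat vector bundle on the end. It uses no collapsing theory and is the same in every dimension.
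\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the possible shapes at infinity of a complete non-compact Riemannian manifold $(M^m,g)$. Let $d$ be its distance function, fix a point $p$, and put $r=d(p,\cdot)$. Following \cite{PT,LS}, we call $M$
\begin{itemize}
\item \emph{asymptotically flat} ($\mathcal{AF}$) if $|Rm|=o(r^{-2})$ as $r\to\infty$;
\item \emph{conical} if the pointed spaces $(M,\lambda^{-1}d,p)$ have a Gromov-Hausdorff limit as $\lambda\to\infty$, and this limit, the \emph{asymptotic cone}, is a metric cone based at its vertex.
\end{itemize}
No rate is required in either condition, and $g$ need not solve any equation.

Petrunin and Tuschmann \cite[Theorem A]{PT} showed that the complement of a large ball in a conical $\mathcal{AF}$ manifold is a finite union of ends $E\cong \p E\times[0,\infty)$, each with its own asymptotic cone. For a simply-connected end they found that the cone is $\R^m$, with two possible exceptions in dimension 4. One is $\R^3$, which occurs for the Taub-NUT metric. The other is the half plane $\HH=[0,\infty)\times\R$, which they expected not to occur.

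\begin{conjecture}[\cite{PT}]\label{conj}
A simply-connected end of a conical $\mathcal{AF}$ 4-manifold cannot have $\HH$ as its asymptotic cone.
\end{conjecture}

The conjecture was proved by Li and Sun \cite{LS}. They first smooth the metric and check that the cone is unchanged. Then they use the theory of Cheeger-Fukaya-Gromov \cite{CFG} to obtain a $T^2$ action on the end, and replace the metric by an invariant one. With the help of the Key Lemma of \cite{PT} they identify the limits of the Killing fields on several covering spaces. Finally they show that the resulting asymptotics of the orbit metrics are incompatible. Their comparison of the two circle stabilizers has since been used by Li and Zhang \cite{LZ} in classifying the asymptotic cones of gravitational instantons.

We give a proof which keeps the given metric and needs no group action, no structure theory of collapse, and no lemma from \cite{PT} or \cite{LS}. Its tools are Jacobi fields, convolution and Gronwall's inequality. By an \emph{end} we mean the closure $E$ of an unbounded component of the complement of a compact set, and we take $p\in E$. It is \emph{simply-connected at infinity} if for every $R$ there is an $R'$ such that all loops in $E\cap\{r>R'\}$ are contractible in $E\cap\{r>R\}$.

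\begin{theorem}\label{thm}
Let $E$ be an end of a complete Riemannian manifold of any dimension. Suppose that $|Rm|=o(r^{-2})$ on $E$, and that $(E,\lambda^{-1}d,p)$ converges to $(\HH,0)$ in the pointed Gromov-Hausdorff sense as $\lambda\to\infty$. Then $E$ is not simply-connected at infinity.
\end{theorem}

A simply-connected end of the form $\p E\times[0,\infty)$ is simply-connected at infinity, so Theorem \ref{thm} contains Conjecture \ref{conj}.

\medskip

Here is the idea of the proof. Let $(\rho,z)$ be the coordinates on $\HH$. In large exponential charts of $E$, the function $z$ is almost linear and $\rho$ is almost the distance to an affine subspace, the axis. This gives an almost parallel vector field $N\approx\nabla z$, and an almost parallel bundle $W$ of directions normal to the axis. The flow of $N$ stretches lengths so little that the connection of $W$, pulled back by the flow, converges to a flat connection. The flows of $N$ and $-N$ give two flat connections, on two regions covering the end, which differ by $o(r^{-1})$ on the overlap. There we find a second flow that goes to infinity and stretches lengths by only $O(r)$. Pulling back by it shows that the two connections are isomorphic, so they glue. On a simply-connected end $W$ would then have an almost parallel unit section $e$. Leaving the axis in the directions $e$ and $-e$, we would reach two distant points lying over the same point of $\HH$, which is impossible.

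Several ingredients have precedents. Covering $\HH$ by two sectors and comparing the two boundary rays on the overlap is the scheme of \cite{LS}. Lemma \ref{lem:model} is the half plane case of the local picture behind the Key Lemma of \cite{PT}, proved here directly. The use of exponential charts to unwrap a collapse goes back to Gromov and Fukaya \cite{Fukaya}, and Lemma \ref{lem:smooth} is a variant of the Riemannian convolution of Greene and Wu \cite{GW}. Proposition \ref{prop:flat} is related to the estimates for the holonomy of loops slid to infinity, obtained under stronger curvature decay by Minerbe \cite{Minerbe}, Chen-Chen \cite{CC} and Chen-Li \cite{CL}. The main new point is the gluing in Proposition \ref{prop:glue}.

\section{Proof of the main result}

Let $E$ satisfy the hypotheses of Theorem \ref{thm}. We assume that it is simply-connected at infinity and seek a contradiction; this assumption is used only in the last step. Everything takes place in $E$, and estimates such as $o(r)$ are uniform as $r\to\infty$.

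We begin by fixing coordinates. Choose Borel maps $F_j:E\to\HH$ with $F_j(p)=0$ such that $2^{-j}F_j$ realize the convergence $(E,2^{-j}d,p)\to(\HH,0)$. The maps $2^{-j}F_{j+1}$ realize it too, and the only non-trivial isometry of $(\HH,0)$ is $z\mapsto-z$. After composing successively with this reflection where needed, we therefore have $F_{j+1}=F_j+o(2^j)$ on $\{r\le K2^j\}$ for every fixed $K$. Define $F=(\rho,z)$ to be $F_j$ on $\{2^j\le r<2^{j+1}\}$ and $0$ on $\{r<1\}$. Then $F=F_j+o(2^j)$ on $\{r\le K2^j\}$, so the single map $F$ works at all scales. That is, for fixed $K$ and $\lambda\to\infty$,
\begin{equation}\label{eq:GH}
|F(x)-F(y)|=d(x,y)+o(\lambda)\qquad\text{when } r(x),r(y)\le K\lambda,
\end{equation}
and every point of $\HH$ is within $o(1)$ of $\lambda^{-1}F(E)$. In particular $|F|=r+o(r)$.

Next we introduce some notation.
\begin{itemize}
\item A \emph{chart} consists of scales $\lambda_j\to\infty$, points $x_j\in E$ with $\lambda_j^{-1}F(x_j)\to a\neq0$, and orthonormal frames identifying $T_{x_j}M$ with $\R^m$. We call $a$ its center, and set
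\[u_j(v)=\exp_{x_j}(\lambda_jv),\qquad v\in B=\{v\in\R^m:|v|<|a|\}.\]
The maps $u_j$ need not be injective.

\item We trivialize $u_j^*TM$ by parallel transport along the rays from $0$. Over compact subsets of $B$ the curvature of $\lambda_j^{-2}g$ tends to zero. By the Jacobi equation, $\lambda_j^{-1}du_j$ tends to the identity and the connection form tends to zero, locally uniformly. Hence $\lambda_j^{-2}u_j^*g$ tends to the Euclidean metric, its geodesics tend to straight lines, and parallel transport along them tends to the identity.

\item We pass to subsequences freely. By \eqref{eq:GH} and the Arzel\`a-Ascoli argument, we may always assume that $\lambda_j^{-1}F\circ u_j$ converges locally uniformly to a 1-Lipschitz map
\[\pi=(\bar\rho,\bar z):B\to\HH\setminus\{0\},\qquad \pi(0)=a.\]

\item If $v_j\to v\in B$, the points $u_j(v_j)$, with the frames given by the trivialization, define a \emph{recentered} chart $u_j'$. For small $h$ we have $u_j'(h)=u_j(v+h+o(1))$, and the two trivializations agree there up to $o(1)$.
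\end{itemize}

\begin{lemma}\label{lem:basic}
In every chart the map $\pi$ has the following properties.
\begin{enumerate}
\item If $v\in B$, $b\in\HH$ and $|b-\pi(v)|<|a|-|v|$, then $b=\pi(v')$ for some $v'$ with $|v'-v|=|b-\pi(v)|$.
\item Let $\pi'$ come from a chart with the same scales, possibly the same chart. If $\pi(v)=\pi'(v')$, then there is an $A\in O(m)$ with $\pi(v+h)=\pi'(v'+Ah)$ for all small $h$.
\item For every $b\in\HH$ the function $\langle\pi,b\rangle$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in\HH$ choose $y_j\in E$ with $\lambda_j^{-1}F(y_j)\to b$.

(1) Lift a minimizing geodesic from $u_j(v)$ to $y_j$ through $u_j$, starting at $v$, and let $v'$ be a limit of the endpoints.

(2) The points $u_j(v)$ and $u_j'(v')$ are at distance $o(\lambda_j)$. Lifting as in (1) gives $v_j\to v$ with $u_j(v_j)=u_j'(v')$. Recenter both charts at this point. They then differ only by their frames, that is, by elements of $O(m)$, and we take a limit of these.

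(3) Let $b$ be an interior point of $\HH$ and let $K\subset B$ be compact. The segments from $\pi(K)$ to $b$ avoid a neighborhood of $0$. By \eqref{eq:GH}, the minimizing geodesics from $u_j(K)$ to $y_j$ stay in $E\cap\{r\ge c\lambda_j\}$ for some $c>0$. They have length $O(\lambda_j)$, and the curvature along them is $o(\lambda_j^{-2})$. The second variation formula gives $\nabla^2 d(\cdot,y_j)^2\le(2+o(1))g$ on $u_j(K)$ in the barrier sense. Restricting to geodesics and taking the limit, we find that $|\pi(v)-b|^2-|v|^2$ is concave. Replacing $b$ by $tb$, we see that
\[\langle\pi(v),b\rangle+\frac{|v|^2-|\pi(v)|^2}{2t}\]
is convex for all $t>0$. Let $t\to\infty$. Boundary points $b$ follow by continuity.
\end{proof}

These three properties determine $\pi$.

\begin{lemma}\label{lem:model}
In every chart there are an orthogonal projection $\Pi\neq0$ of $\R^m$, a vector $w$ in its image, and a unit vector $\nu$ in its kernel, such that
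\[\bar\rho(v)=|w+\Pi v|,\qquad \bar z(v)=\bar z(0)+\langle\nu,v\rangle .\]
\end{lemma}

\begin{proof}
By (3) the functions $\bar\rho$, $\bar z$ and $-\bar z$ are convex, so $\bar z$ is affine. Its gradient $\nu$ is a unit vector, by (1) and the Lipschitz bound. The Lipschitz bound then forces $\bar\rho$ to be constant in the direction $\nu$.

Suppose first that $a\in\p\HH$. The set $C=\{\bar\rho=0\}$ is convex, closed in $B$, and contains $0$. Let $L$ be its linear span, which contains $\nu$. Given $v\in C$, take a nearby point of the interior of $C$ relative to $L$, and slide it in the direction $\nu$ to a relative interior point $v'$ with $\bar z(v')=\bar z(v)$. Then $\pi(v')=\pi(v)$, so by (2) the germs of $C$ at $v$ and $v'$ are congruent. Thus $v$ is a relative interior point as well, and it follows that $C=L\cap B$.

Let $\Pi$ be the projection onto $L^\perp$. The Lipschitz bound gives $\bar\rho(v)\le|\Pi v|$. For small $v$ equality holds, since (1) with $b=(0,\bar z(v))$ gives a point of $C$ at distance $\bar\rho(v)$ from $v$. Convexity of $\bar\rho$ along the rays from $0$ extends the equality to all of $B$. Also $\Pi\ne0$, because $\bar\rho\not\equiv0$ by (1).

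Now let $a$ be arbitrary, and let $v\in B$ satisfy $\bar z(v)\ne0$. For a suitable $t$ we have $|\pi(v)-(0,t)|<|t|$. By (1), the value $\pi(v)$ is also attained in a chart with the same scales and with center $(0,t)$. By (2) and the first case, $\bar\rho^2$ has the form $|w+\Pi(\cdot)|^2$ near $v$. Since $\bar\rho$ is constant in the direction $\nu$, this is also true near the points where $\bar z=0$. A function on $B$ that is locally a polynomial is a polynomial, so one such formula holds throughout $B$. Constancy in the direction $\nu$ gives $\Pi\nu=0$.
\end{proof}

We now turn this description into smooth objects on $E$. Call a Borel tensor field $T$, defined outside a compact set, \emph{admissible of weight $k$} if every chart has a subsequence along which $\lambda_j^{-k}T\circ u_j$, read in our trivialization, converges locally uniformly to a polynomial $\bar T$ of degree at most 2. By Lemma \ref{lem:model}, $z$ and $\rho^2$ are admissible of weights 1 and 2.

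Any sequence $x_j\to\infty$ has a subsequence which defines a chart with $\lambda_j=r(x_j)$. Hence an admissible $T$ is $O(r^k)$. For the same reason, identities between limits that hold in all charts give estimates on $E$; for example $T=o(r^k)$ if $\bar T$ always vanishes.

\begin{lemma}\label{lem:smooth}
Let $T$ be admissible of weight $k$. There is a smooth tensor field $\Sm T$, defined outside a compact set, such that $\Sm T$ and $\nabla\Sm T$ are admissible of weights $k$ and $k-1$. In a chart where $T$ has limit $\bar T$, their limits are $\bar T$ and $d\bar T$.
\end{lemma}

\begin{proof}
Fix a smooth function $\ell$ with $|\ell-r|\le1$ and $|d\ell|\le2$. Fix a smooth radial function $\phi$ on $\R^m$, supported in $\{|v|<1/2\}$, with $\int\phi=1$ and $\int|v|^2\phi=0$. Put $\phi_t(v)=t^{-m}\phi(v/t)$. For a polynomial $q$ of degree at most 2 we have
\begin{equation}\label{eq:moments}
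\int\phi_t\,q=q(0),\qquad \int(\p_t\phi_t)\,q=0,\qquad -\int(\p_h\phi_t)\,q=\p_hq(0).
\end{equation}
For $v\in T_xM$, let $T_x(v)$ be the tensor $T(\exp_xv)$, parallel transported back to $x$ along the geodesic defined by $v$. Let $\mu_x$ be the volume measure of $\exp_x^*g$; its density is $1+o(1)$ on $\{|v|\le 2\ell(x)/3\}$. Define
\[\Sm T(x)=\int_{T_xM}\phi_{\ell(x)}(v)\,T_x(v)\,d\mu_x(v).\]

To differentiate, move $x$ with unit velocity $h$ while keeping the far endpoint of each geodesic fixed. This is possible because $\exp_x$ is non-singular on the ball above. The resulting change of variables preserves the measure and the values $T(\exp_xv)$. Only $\ell(x)$, the length $|v|$ and the parallel transport vary, and they vary smoothly, so $\Sm T$ is smooth. By the first variation formula, $|v|^2$ has derivative $-2\langle v,h\rangle$. The parallel transport has covariant derivative $o(r^{-1})$, being an integral of the curvature against a bounded Jacobi field over a length at most $r$. Therefore
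\[\nabla_h\Sm T(x)=\int_{T_xM}\big(d\ell(h)\,\p_t\phi_t-\p_h\phi_t\big)\big|_{t=\ell(x)}\,T_x\,d\mu_x+o(r^{k-1}).\]
In a chart where $T$ has limit $\bar T$, these two formulas and \eqref{eq:moments} give
\[\lambda_j^{-k}\Sm T(x_j)\to\bar T(0),\qquad\lambda_j^{1-k}\nabla\Sm T(x_j)\to d\bar T(0).\]
Now let $v_j\to v\in B$ and apply this to the recentered chart, in which every subsequential limit of $T$ agrees with $\bar T(v+\cdot)$ near $0$. The limits at $u_j(v_j)$ are then $\bar T(v)$ and $d\bar T(v)$. As $v_j\to v$ was arbitrary, the convergence is locally uniform.
\end{proof}

\begin{proposition}\label{prop:fields}
Outside a compact subset of $E$ there are a function $\zeta$, a vector field $N$, a subbundle $W\subset TM$ of positive rank and a section $X$ of $W$, all smooth, with the following properties. If $P$ is the orthogonal projection onto $W$, then
\begin{gather}
\zeta=z+o(r),\qquad |X|=\rho+o(r),\label{eq:a}\\
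\nabla\zeta=N+o(1),\qquad |N|=1+o(1),\qquad PN=o(1),\label{eq:b}\\
\nabla X=P+o(1),\qquad \nabla N=o(r^{-1}),\qquad \nabla P=o(r^{-1}).\label{eq:c}
\end{gather}
\end{proposition}

\begin{proof}
Set
\[\zeta=\Sm z,\qquad N=\Sm\nabla\zeta,\qquad X_0=\Sm\nabla\Sm(\rho^2/2),\qquad P_0=\Sm\nabla X_0 .\]
By Lemmas \ref{lem:model} and \ref{lem:smooth} these have weights $1,0,1,0$ and limits $\bar z$, $\nu$, $w+\Pi v$, $\Pi$. Their covariant derivatives have limits $\nu$, $0$, $\Pi$, $0$. In particular $P_0$ is within $o(1)$ of a non-zero orthogonal projection. Let $P$ be the spectral projection of the symmetric part of $P_0$ for the eigenvalues greater than $1/2$. It depends smoothly on $P_0$, and $P=P_0+o(1)$, $\nabla P=O(|\nabla P_0|)=o(r^{-1})$. Let $W$ be its image and let $X=PX_0$. All the estimates now follow from the listed limits.
\end{proof}

Charts will not be needed again. The bundle $W$ carries the metric connection $D=P\nabla$. By \eqref{eq:c} and the Gauss equation,
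\[DX=P+o(1),\qquad |R^D|=O(|Rm|+|\nabla P|^2)=o(r^{-2}).\]
For a large constant $R$, put
\[U_\pm=\{|X|\pm\zeta>R\},\qquad V=U_+\cap U_-.\]
By \eqref{eq:a}, the union $U_+\cup U_-=\{|X|+|\zeta|>R\}$ is a neighborhood of infinity in $E$ on which $r\ge R/2$. So any $o(1)$ term is as small as we like there when $R$ is large.

\begin{proposition}\label{prop:flat}
For $R$ large, $W|_{U_\pm}$ has a smooth flat metric connection $D^\pm$ with $|D^\pm-D|=o(r^{-1})$.
\end{proposition}

\begin{proof}
We treat $U_+$; for $U_-$, change the signs of $\zeta$ and $N$. Let $\psi_s$ be the flow of $N$. By \eqref{eq:b} and \eqref{eq:c}, $N\zeta=1+o(1)$ and $\nabla_NX=o(1)$. Hence both $|X|+\zeta$ and $f=2|X|+\zeta$ increase along the flow at rate at least $1/2$. In particular $\psi_s$ is defined on $U_+$ for all $s\ge0$ and maps it into itself. On $U_+$ we have $f\ge\max(|X|,|\zeta|)$, so $r/2\le f\le3r$. Writing $r=r(x)$, we obtain
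\[r(\psi_sx)\ge(r+s)/6.\]
We may assume $|\nabla N|\le 1/(12r)$ on $U_+$. Then $|\nabla N|(\psi_sx)\le\frac1{2(r+s)}$, and Gronwall's inequality gives
\[|d\psi_s|(x)\le(1+s/r)^{1/2}.\]

Identify $\psi_s^*W$ with $W$ by $D$-parallel transport along the flow lines. Then $D^s=\psi_s^*D$ is a family of metric connections on $W|_{U_+}$ with $D^0=D$. Its derivative in $s$ is $\psi_s^*(\iota_NR^D)$ and its curvature is $\psi_s^*R^D$. So for some bounded function $\epsilon(r)$ tending to $0$ as $r\to\infty$,
\[|\p_sD^s|\le\frac{\epsilon(r)}{r^{1/2}(r+s)^{3/2}},\qquad|R^{D^s}|\le\frac{\epsilon(r)}{r(r+s)}.\]
By the first bound, $D^s$ converges uniformly to a continuous metric connection $D^\infty$ with $|D^\infty-D|\le2\epsilon(r)/r$. By the second, $D^\infty$ has trivial holonomy around every contractible loop.

It remains to make $D^\infty$ smooth. Its local parallel orthonormal frames are $C^1$ and have locally constant transition matrices. They define a smooth flat Euclidean bundle $W'$ and a $C^1$ isometry $W|_{U_+}\to W'$. Approximate this by a smooth isometry in the strong $C^1$ topology, and let $D^+$ be the pullback of the connection of $W'$. For a close enough approximation, $|D^+-D^\infty|\le r^{-2}$.
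\end{proof}

The next proposition is the heart of the proof. In it we enlarge $R$ and restrict $D^\pm$ accordingly.

\begin{proposition}\label{prop:glue}
For $R$ large, there is an isometry of $W|_V$ which carries $D^+$ to $D^-$.
\end{proposition}

\begin{proof}
On $V$ we have $|\zeta|<|X|$, so $r/2\le|X|\le2r$. Since $D^+X=P+o(1)$, there is a unique section $Y$ of $W|_V$ with
\begin{equation}\label{eq:Y}
D^+_YX=X.
\end{equation}
It is smooth, and $|Y|=O(r)$. Let $\varphi_s$ be its flow. We have $Y|X|=|X|$ by \eqref{eq:Y}, and $Y\zeta=o(r)$ by \eqref{eq:b}. Thus $|X|\pm\zeta$ both increase along the flow, and $|X|$ is multiplied by $e^s$. It follows that $\varphi_s:V\to V$ is defined for all $s\ge0$, and
\begin{equation}\label{eq:escape}
r\circ\varphi_s\ge Re^s/2.
\end{equation}

We claim that
\begin{equation}\label{eq:stretch}
|d\varphi_s|\le8e^s.
\end{equation}
Let $J(s)=d\varphi_s(J(0))$ with $|J(0)|=1$, and regard $Y$ and $J$ as the coordinate fields of a one-parameter family of flow lines. Because $D^+$ is flat, \eqref{eq:Y} gives
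\[D^+_YD^+_JX=D^+_JD^+_YX=D^+_JX.\]
Hence $|D^+_JX|$ is exactly $e^s$ times its initial value, and so is at most $2e^s$. Put $Q=1-P$. As $|D^+_JX-PJ|\le|J|/2$, we get
\[|J|\le4e^s+2|QJ|.\]
On the other hand $\nabla_YJ=\nabla_JY$ and $QY=0$, so
\[\nabla_Y(QJ)=(\nabla_YQ)J-(\nabla_JQ)Y.\]
Since $|\nabla Q|\,|Y|=o(1)$, the right side has norm at most $|J|/4\le e^s+|QJ|/2$. Gronwall's inequality gives $|QJ|\le2e^s$, and \eqref{eq:stretch} follows.

Let $\tau^\pm_s:W\to\varphi_s^*W$ be $D^\pm$-parallel transport along the flow lines. By flatness, $\tau_s^\pm$ carries $D^\pm$ to $\varphi_s^*D^\pm$. The isometries $\Phi_s=(\tau_s^-)^{-1}\tau_s^+$ of $W|_V$ therefore satisfy
\[D^-\circ\Phi_s-\Phi_s\circ D^+=(\tau^-_s)^{-1}\circ\varphi_s^*(D^--D^+)\circ\tau_s^+ .\]
By Proposition \ref{prop:flat}, \eqref{eq:escape} and \eqref{eq:stretch},
\begin{equation}\label{eq:key}
|\varphi_s^*(D^--D^+)|\le 8e^s\cdot o(e^{-s})\longrightarrow0\qquad\text{as } s\to\infty,
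\end{equation}
uniformly on $V$. Thus, in local parallel frames for $D^+$ and $D^-$, the $\Phi_s$ are functions with values in an orthogonal group whose gradients tend to zero. A subsequence converges locally uniformly on $V$. The limit is locally constant in these frames, so it is the required isometry.
\end{proof}

We can now finish the proof. Glue $(W|_{U_+},D^+)$ to $(W|_{U_-},D^-)$ by Proposition \ref{prop:glue}. The result is a flat Euclidean bundle of positive rank over the neighborhood of infinity $U_+\cup U_-$. Since $E$ is simply-connected at infinity, this bundle has trivial holonomy on $\{r>R'\}$ for some $R'$. In particular $W$ has a $D^+$-parallel unit section $e$ over $U_+\cap\{r>R'\}$, and
\[\nabla e=(D-D^+)e+(\nabla P)e=o(r^{-1}).\]

Choose $x_j\in E$ with $j^{-1}F(x_j)\to(0,1)$. For large $j$ the section $e$ is defined on the ball $B(x_j,j/2)$. Let $y_j^\pm$ be the points reached from $x_j$ by following the flow of $e$ for time $\pm j/4$. By Proposition \ref{prop:fields} we have $X(x_j)=o(j)$, and along this flow line
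\[\nabla_eX=e+o(1),\qquad \nabla_ee=o(j^{-1}),\qquad d\zeta(e)=o(1).\]
Integrating, we obtain
\[X(y_j^\pm)=\pm\tfrac j4\,e(y_j^\pm)+o(j),\qquad\zeta(y_j^\pm)=j+o(j).\]
By \eqref{eq:a}, both $j^{-1}F(y_j^+)$ and $j^{-1}F(y_j^-)$ tend to $(1/4,1)$. So $d(y_j^+,y_j^-)=o(j)$ by \eqref{eq:GH}, and a minimizing geodesic between these points lies in $B(x_j,j/2)$. On this ball the function $\langle X,e\rangle$ has gradient at most $1+o(1)$. Yet its values at $y_j^+$ and $y_j^-$ differ by $j/2+o(j)$. This contradiction proves Theorem \ref{thm}. \qed

\section{Further discussion}

We describe the construction in the standard example, and point out where the exact form of the curvature assumption matters.

\subsection{The flat example}
Take the quotient of $\R^2\times\C$ by the screw motion
\[(t,z,w)\mapsto(t+1,z,e^{2\pi i\alpha}w),\qquad\alpha\notin\mathbb Q.\]
Its asymptotic cone is $\HH$, with $\rho=|w|$; see \cite{CL,LS}. Here one can take $N=\p_z$, let $W$ be tangent to the factor $\C$, and let $X$ be the position vector in that factor. The connection $D$ is already flat, and $D^\pm=D$. Its holonomy is generated by the rotation through $2\pi\alpha$, which detects the fundamental group of the end $S^1\times S^2\times[0,\infty)$. Section 2 shows that every $\mathcal{AF}$ end with cone $\HH$ carries a flat bundle with non-trivial holonomy in the same way.

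\subsection{Small asymptotic curvature}
There are simply-connected 4-dimensional ends with cone $\HH$ for which $\limsup r^2|Rm|$ is arbitrarily small \cite[Section 3]{PT}. Any proof of Conjecture \ref{conj} must therefore distinguish $o(r^{-2})$ from $\epsilon r^{-2}$. In ours the decisive place is \eqref{eq:key}, where a bound $|D^+-D^-|\le\epsilon/r$ would not give a parallel limit.

The same step explains the choice of $Y$. For the flow of $X$ itself, \eqref{eq:c} gives only the bound $e^{(1+o(1))s}$ on the differential. This cannot be offset by a curvature decay that has no rate. Equation \eqref{eq:Y} and the flatness of $D^+$ remove the $o(1)$ from the exponent.

\end{document}
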